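\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\yinv}{\mathcal{Y}}
\newcommand{\infs}{\mathcal{I}_s}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\ind}{ind}

\title[Yamabe invariants and an energy identity]{Yamabe Invariants and an Energy Identity for $\Pin^-(2)$-monopoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

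\begin{document}

\begin{abstract}
We give a direct proof of the theorems of Ishida, Matsuo and Nakamura on the Yamabe invariants of $4$-dimensional connected sums.
The gluing theorems behind the original proof are replaced by one integral identity for the $\Pin^-(2)$-monopole equations with a variable coupling constant.
\end{abstract}
\maketitle

\section{Introduction}

Ishida, Matsuo and Nakamura \cite{IMN} determined the Yamabe invariants of a family of connected sums which ordinary Seiberg--Witten invariants do not reach.
The hard step is to solve the $\Pin^-(2)$-monopole equations on these manifolds.
This paper does so without appeal to a gluing theorem.

Recall that the Yamabe invariant \cite{Kob,Sch} of a closed connected $4$-manifold $X$ is
\[
  \yinv(X) := \sup_{C}\, \inf_{g \in C} \frac{\int_X s_g \,d\mu_g}{\big(\int_X d\mu_g\big)^{1/2}},
\]
where $C$ runs over the conformal classes and $s_g$ is the scalar curvature.
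It is positive exactly when $X$ carries a metric with $s_g>0$.

LeBrun \cite{L96,L99} found its value for K\"ahler surfaces of non-negative Kodaira dimension.
Ishida and LeBrun \cite{IL} treated certain connected sums of such surfaces by means of Bauer's connected sum theorem \cite{Bauer}.
Summands $S^2 \times \Sigma$ kill the invariants used in those papers.
Nakamura \cite{N1,N2} saw that they become harmless when the equations are twisted by a suitable double cover, and this led to the following results of \cite{IMN}.
We write $\chi$ for the Euler number, $\tau$ for the signature, and $mM$ for the connected sum of $m$ copies of $M$.

\begin{theorem}\label{thm:main}
Let $M$ be a compact connected minimal K\"ahler surface with $b_+(M) \ge 2$ and $c_1^2(M) \ge 0$, and $N$ a closed connected oriented $4$-manifold with $b_+(N)=0$ and $\yinv(N) \ge 0$.
Let $Z$ be a connected sum of one or more manifolds of the form $S^2 \times \Sigma$ or $S^1 \times Y$, with $\Sigma$ a closed oriented surface of positive genus and $Y$ a closed oriented $3$-manifold.
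Then
\[
  \yinv(M \# N \# Z) = -4\pi\sqrt{2c_1^2(M)}.
\]
\end{theorem}

\begin{theorem}\label{thm:E1}
If $M$ is an Enriques surface and $N$, $Z$ are as above, then $\yinv(M \# N \# Z)=0$.
\end{theorem}

\begin{theorem}\label{thm:E2}
If $M$ is an Enriques surface, $N$ is as above and $m \ge 2$, then $\yinv(mM \# N)=0$, and no metric on $mM \# N$ has non-negative scalar curvature.
\end{theorem}

In \cite{IMN} it is also assumed that $\yinv(Y) \ge 0$; we shall not need this.
The proof of Theorem \ref{thm:main} given there applies three gluing theorems in turn: Fr{\o}yshov's blow-up formula \cite{Fr}, the surgery formula of Ozsv\'ath and Szab\'o \cite{OS}, and Nakamura's formula \cite[Theorem 3.8]{N2}.
The other two theorems require further formulae of this kind.
Another approach to connected sums is Bauer's, which Wu \cite{Wu} has adapted to $\Pin^-(2)$-monopoles when the relevant first Betti numbers vanish; see also Baraglia \cite{Bar} for involutions with fixed points.

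Our starting point is Bauer's deformation: switch off the quadratic terms along two long necks, rotate one neck into the other, and switch the quadratic terms on again.
Bauer confines the solutions to a bounded set by maximum principles, weighted estimates on cylindrical ends and exponential decay.
The simplification here is to multiply \emph{both} quadratic terms by \emph{the same} slowly varying function $\lambda$.
They then still cancel in the integrated Weitzenb\"ock formula, apart from one term containing $d\lambda$, and H\"older's inequality disposes of that term.
The resulting identity \eqref{eq:energy} gives the bounds, the compactness, and the solutions on the K\"ahler summand.
Everything takes place in $L^2_1$ on closed manifolds, in one fixed gauge slice.
There are no decay estimates, no bootstrapping, no surgery and no stable homotopy theory.

Besides linear elliptic theory and the Sard--Smale theorem, the proof of Theorem \ref{thm:main} quotes Donaldson's diagonalisation theorem and three facts about scalar curvature listed in Section \ref{sec:yamabe}.
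All of these are also used in \cite{IMN}.

\section{The $\Pin^-(2)$-monopole equations and the energy identity}

\subsection{The $\Pin^-(2)$-monopole equations}
The equations are due to Nakamura \cite{N1,N2}.
Let $X$ be a closed oriented Riemannian $4$-manifold, possibly disconnected.
Let $\widetilde X \to X$ be a double cover, possibly trivial, and put $\ell := \widetilde X \times_{\pm1} \R$.
We describe a $\Spin^{c-}$-structure by its spinor bundle $S = S^+ \oplus S^-$.
This is a real Clifford module which is locally a $\Spin^c$ spinor bundle, but whose complex structure $i$ changes sign with the local trivialisation of $\ell$.
Equivalently, it is the quotient of a $\Spin^c$ spinor bundle on $\widetilde X$ by an antilinear involution which lifts the deck transformation and respects the metric and Clifford multiplication.
When $\ell$ is trivialised, it is just a $\Spin^c$-structure.
Differential forms will have coefficients in $\ell$, so that $i$ times a form acts on $S$.
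Inner products and indices are real, and $\|\cdot\|$, $\|\cdot\|_4$ are the $L^2$ and $L^4$ norms.

Fix a spinor connection $\nabla$, with Dirac operator $D \colon L^2_1(S^+) \to L^2(S^-)$, and let $2if$ be the curvature of its determinant.
Put $c := [-f/\pi] \in H^2(X;\ell)$.
The index theorem on $\widetilde X$ gives $\ind D = (c^2 - \tau(X))/4$.
We write $b_+^\ell(X)$ for the dimension of the space of self-dual harmonic forms.

A self-dual form $\omega$ gives an endomorphism $i\omega$ of $S^+$ with eigenvalues $\pm\sqrt2\,|\omega|$.
Define the self-dual form $q(\Phi)$ by
\[
  \langle i\omega \cdot \Phi, \Phi\rangle = 2\langle \omega, q(\Phi)\rangle,
  \qquad\text{so that}\qquad |q(\Phi)|^2 = \tfrac12|\Phi|^4 .
\]
For a $1$-form $b$, let $D_b$ be the Dirac operator of $\nabla_b := \nabla + ib$.
The monopole equations with perturbation $\eta$ are
\begin{equation}\label{eq:monopole}
  D_b\Phi = 0, \qquad d^+b - q(\Phi) = \eta .
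\end{equation}

\begin{definition}
A $\Spin^{c-}$-structure is a \emph{monopole structure} if \eqref{eq:monopole} has an $L^2_1$ solution for every metric and every smooth self-dual form $\eta$.
\end{definition}

The choice of $\nabla$ is immaterial here, since changing it only translates $b$ and $\eta$.

\begin{example}[cf.\ \cite{N2,IMN}]\label{ex:W}
Let $N$ be closed, connected and oriented with $b_+(N)=0$.
By Donaldson's theorem \cite{Don}, which holds for any fundamental group, its intersection form is diagonalisable over $\Z$.
The sum $e$ of a diagonal basis is characteristic, so $N$ has $\Spin^c$-structures with $c = e$ and with $c=-e$.
As $e^2 = \tau(N)$, both have $\ind D = 0$.

Let $Z$ be as in Theorem \ref{thm:main}.
Each of its summands is spin, so the spinors on it carry a parallel quaternionic structure $j$, with $ji=-ij$.
Choose a homomorphism $\xi$ from the fundamental group of the summand onto $\Z$ which factors through $\pi_1(\Sigma)$ or $\pi_1(S^1)$, and twist the spinors by the holonomy $j^{\xi}$.
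This gives a $\Spin^{c-}$-structure with $f=0$, for which $\ell$ has holonomy $(-1)^\xi$.
The groups $H^0(\Sigma;\ell)$, $H^2(\Sigma;\ell)$ and $H^*(S^1;\ell)$ vanish, so $H^2(Z;\ell)=0$ by the K\"unneth formula and the Mayer--Vietoris sequence.
Also $\tau(Z)=0$.
Hence, for either sign, $W := N \# Z$ has a $\Spin^{c-}$-structure with
\[
  b_+^\ell(W) = 0, \qquad c = \pm e, \qquad \ind D = 0 .
\]
\end{example}

\subsection{LeBrun's curvature estimate}
Let $R$ be the endomorphism $s/4 + if^+$ of $S^+$.
The Weitzenb\"ock formula reads
\begin{equation}\label{eq:weitz}
  \|D_b\Phi\|^2 = \|\nabla_b\Phi\|^2 + \int_X \Big( \langle R\Phi,\Phi\rangle + 2\langle db, q(\Phi)\rangle \Big).
\end{equation}
Since $L^2_1 \subset L^4$, it holds for all $b$ and $\Phi$ in $L^2_1$.
We include its well-known consequence \cite{Wit,L95,IMN} for completeness.

\begin{proposition}\label{prop:lebrun}
Suppose that $X$ has a monopole structure and that $b_+^\ell(X)>0$.
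Then no metric on $X$ has $s>0$, and every metric satisfies $\|s\|^2 \ge 32\pi^2 (c^+)^2$, where $c^+$ is the self-dual harmonic part of $c$.
\end{proposition}

\begin{proof}
Solve \eqref{eq:monopole} with $\eta = h - f^+$, where $h$ is self-dual and harmonic.
Then $q(\Phi)+h = (f+db)^+$ has harmonic part $-\pi c^+$, and \eqref{eq:weitz} gives
\[
  2\|q(\Phi)\|^2 + \int_X \Big( \frac s4 |\Phi|^2 + 2\langle h, q(\Phi)\rangle \Big) \le 0 .
\]
For $h=0$, the Cauchy--Schwarz inequality yields $\|s\|^2 \ge 32\|q(\Phi)\|^2 \ge 32\pi^2(c^+)^2$.
If $s>0$, take a small $h \ne -\pi c^+$.
The inequality forces $\Phi=0$, and so $h=-\pi c^+$, a contradiction.
\end{proof}

\subsection{The energy identity}
A \emph{slice} is a closed space $\cA$ of $L^2_1$ $1$-forms on which $d^+$ is injective and Fredholm.
By Stokes' theorem,
\begin{equation}\label{eq:stokes}
  \|da\|^2 = 2\|d^+a\|^2 .
\end{equation}
So $d^+|_{\cA}$ stays bounded below as the metric varies.
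Hence a slice for one metric is a slice for all, and the dimension of the cokernel does not change.
The \emph{Coulomb slice} of a metric consists of its coexact forms; the cokernel then has dimension $b_+^\ell(X)$.

Fix a slice $\cA$, a finite-dimensional space $\cH$ of smooth closed $1$-forms, and a smooth function $\lambda \colon X \to [0,1]$.
For $u = (\theta,a,\Phi)$ in $\cC := \cH \oplus \cA \oplus L^2_1(S^+)$, put $b := \theta + \lambda a$ and
\[
  F_\lambda(u) := \big( D_b\Phi,\ d^+a - \lambda q(\Phi) \big) \in L^2(S^-) \oplus L^2(\Lambda^+ \otimes \ell).
\]
We call $F_1$ the \emph{monopole map}.
In $\|F_\lambda(u)\|^2$, the cross term $-2\langle d^+a, \lambda q(\Phi)\rangle$ cancels the contribution of $\lambda\,da$ to \eqref{eq:weitz}.
What remains is the energy identity
\begin{equation}\label{eq:energy}
\begin{split}
  \|F_\lambda(u)\|^2 = {}& \|\nabla_b\Phi\|^2 + \|d^+a\|^2 \\
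  &+ \int_X \Big( \tfrac12\lambda^2|\Phi|^4 + \langle R\Phi,\Phi\rangle + 2\langle d\lambda \wedge a, q(\Phi)\rangle \Big).
\end{split}
\end{equation}
The case $\lambda=1$ goes back to Witten \cite{Wit}, and Kronheimer and Mrowka \cite{KM} base their compactness proof on it.
Set
\[
  E(u) := \|\nabla_b\Phi\|^2 + \|\Phi\|^2 + \|d^+a\|^2 .
\]

\begin{lemma}\label{lem:analysis}
\leavevmode
\begin{enumerate}
\item[(i)] We have $\|\Phi\|_4^2 \le C_S E$, where $C_S$ depends only on the Sobolev constant of $L^2_1 \subset L^4$ for functions.
A subset of $\cC$ on which $E$ and $\theta$ are bounded is bounded.
\item[(ii)] Suppose that $\lambda=1$ on a compact set $K$, and that $R \ge \kappa>0$ outside $K$.
Then
\[
  E \le C\big( 1 + \|F_\lambda(u)\|^2 + \|d\lambda\|_4\|a\|_4\, E \big),
\]
where $C$ depends only on $C_S$, $\kappa$, $\sup_K|R|$ and the volume of $K$.
\item[(iii)] $F_\lambda$ is a smooth Fredholm map.
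If $u_n$ is bounded and $F_\lambda(u_n)$ converges, then a subsequence of $u_n$ converges.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Use Kato's inequality, and then $\|\nabla\Phi\| \le \|\nabla_b\Phi\| + \|b\|_4\|\Phi\|_4$.

(ii) The function $\frac12\lambda^2|\Phi|^4 + \langle R\Phi,\Phi\rangle - \kappa|\Phi|^2$ is non-negative outside $K$ and bounded below by a constant on $K$.
The last term of \eqref{eq:energy} has absolute value at most $\sqrt2\,\|d\lambda\|_4\|a\|_4\|\Phi\|_4^2$.
Now apply (i).

(iii) Write $F_\lambda(u) = Lu + Q(u,u)$, where $L(\theta,a,\Phi) = (D\Phi,d^+a)$ is Fredholm and $Q$ is symmetric and bilinear.
Multiplication by a fixed $L^4$ section is compact from $L^2_1$ to $L^2$, as one sees by approximating the section by bounded ones.
So $Q(u,\cdot)$ is compact, and $F_\lambda$ is Fredholm.

Passing to a subsequence, we may assume that $v_n := u_n - u$ tends weakly to $0$ for some $u$.
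Then $v_n \to 0$ in $L^3$ by Rellich's theorem.
The sequence
\[
  F_\lambda(v_n) = F_\lambda(u_n) - F_\lambda(u) - 2Q(u,v_n)
\]
converges in $L^2$.
Its limit is $0$, because $Lv_n \to 0$ weakly and $Q(v_n,v_n) \to 0$ in $L^1$.
Apply \eqref{eq:energy} to $v_n$.
The terms containing $R$ and $d\lambda$ are at most cubic, so they tend to $0$.
Hence $E(v_n) \to 0$, and $v_n \to 0$ in $\cC$ by the inequalities in (i).
\end{proof}

\section{Monopole structures on connected sums}

We use the Sard--Smale theorem \cite{Sm} in the following standard form.
Let $\cZ$ be a compact, relatively open subset of the zero set of a smooth Fredholm section of a Hilbert bundle.
Finitely many locally constant sections, multiplied by bump functions, span the cokernels along $\cZ$.
After a small generic linear combination of them is added, the zeros near $\cZ$ are regular and form a compact manifold.
Nothing need be added over a boundary of the base on which the zeros are already regular.

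\subsection{The summands}\label{sec:summands}
In this subsection $\cA$ is the Coulomb slice of an arbitrary auxiliary metric.

Let $M$ be a compact connected K\"ahler surface.
Give it the canonical $\Spin^c$-structure, for which $S^+ = \Lambda^{0,0} \oplus \Lambda^{0,2}$ and $c = c_1(M)$, and the Levi-Civita connection.
Choose smooth maps $M \to \U(1)$ which represent a basis of $H^1(M;\Z)$ and equal $1$ near a given ball.
Let $\Gamma$ be the group they generate, and let $\cH \cong H^1(M;\R)$ be the span of the forms $i\gamma^{-1}d\gamma$, $\gamma \in \Gamma$.
The monopole map $F^M$ is equivariant for the action
\[
  \gamma(\theta,a,\Phi) = (\theta + i\gamma^{-1}d\gamma,\ a,\ \gamma\Phi).
\]
Let $\Phi_0$ be a constant $\rho>0$, viewed as a section of $\Lambda^{0,0}$, with $4\rho^2 + s>0$ everywhere.
Put $\eta_M := -q(\Phi_0)$.
This is Taubes's perturbation \cite{Tau}, and the next lemma is the K\"ahler case of his computation.

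\begin{lemma}\label{lem:kahler}
Modulo $\Gamma$, the solutions of $F^M = (0,\eta_M)$ form the circle $\{(0,0,\zeta\Phi_0) : \zeta \in \U(1)\}$, and they are regular.
\end{lemma}

\begin{proof}
Let $\Phi''$ be the $(0,2)$-part of $\Phi$.
As $\Phi_0$ is parallel, $R\Phi_0=0$.
The complex trace of $R$ is $s/2$, so $\langle R\Phi,\Phi\rangle = \frac s2|\Phi''|^2$.
The form $q(\Phi_0)$ is parallel, hence $L^2$-orthogonal to $d^+a$, and $2\langle q(\Phi),q(\Phi_0)\rangle = \rho^2(|\Phi|^2 - 2|\Phi''|^2)$.
Thus \eqref{eq:energy} gives
\[
\begin{split}
  \|F^M(u) - (0,\eta_M)\|^2 = {}& \|\nabla_b\Phi\|^2 + \|d^+a\|^2 \\
  &+ \frac12\int_M \Big( (|\Phi|^2-\rho^2)^2 + (4\rho^2+s)|\Phi''|^2 \Big),
\end{split}
\]
a sum of four non-negative terms.
They vanish exactly when $a=0$ and $\Phi = \zeta\Phi_0$, where $\zeta \colon M \to \U(1)$ satisfies $\theta = i\zeta^{-1}d\zeta$.
A unique element of $\Gamma$ then makes $\theta$ zero and $\zeta$ constant.

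By symmetry it suffices to check regularity at $u_0 = (0,0,\Phi_0)$.
Let $v = (\theta,a,\Psi)$ lie in the kernel of the derivative, and put $u = u_0 + \varepsilon v$ above.
The left side is $O(\varepsilon^4)$, so the coefficient of $\varepsilon^2$ in each of the four terms vanishes.
This says that $a=0$, that $\Psi = ih\Phi_0$ with $h$ real, and that $dh + \theta = 0$.
Hence $\theta=0$ and $h$ is constant, so the kernel is a line.
By Hodge theory $\ind D = 1 - b_1(M) + b_+(M)$, so $F^M$ has index $\ind D + b_1(M) - b_+(M) = 1$.
The derivative is therefore onto.
\end{proof}

On the other summand we take $\cH=0$, whatever its first Betti number may be.
This amounts to restricting to one point of the Picard torus, as in \cite{IL}.
Let $\sigma$ be the involution which changes the sign of spinors and fixes forms.
The following is the usual proof of Borsuk's theorem on odd maps.

\begin{lemma}\label{lem:borsuk}
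Let $W$ have a $\Spin^{c-}$-structure with $b_+^\ell(W)=0$ and $\ind D=0$.
Its monopole map $F^W$ is proper.
Moreover, there is a smooth $\sigma$-equivariant map $p$, with bounded finite-dimensional image, such that the zero set $\cN$ of $F^W+p$ is finite and regular and contains exactly one fixed point of $\sigma$.
\end{lemma}

\begin{proof}
Properness follows from Lemma \ref{lem:analysis} with $K=W$.
Choose an operator $A$ of finite rank such that $D+A$ is invertible.
Add to $F^W$ the map $(A\Phi,0)$, multiplied by an invariant bump function equal to $1$ near the origin.
As $d^+|_{\cA}$ is invertible, the origin is now a regular zero, and it is the only zero with $\Phi=0$.
The other zeros form a compact set on which $\sigma$ acts freely.
Make them regular by a small perturbation on the quotient, supported near this set.
\end{proof}

\subsection{From the disjoint union to the connected sum}
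Let $X_0$ be a disjoint union of $k+1$ closed connected oriented $4$-manifolds with $\Spin^{c-}$-structures.
Let $X$ be their connected sum, formed along $k$ pairs of disjoint balls; Theorem \ref{thm:main} needs only $k=1$.
Choose a metric $g_0$ on $X_0$, flat near the balls, in which they are Euclidean unit balls, and let $\cA$ be its Coulomb slice.
Either take $\cH=0$ and $\Gamma=1$, or take $\cH$ and $\Gamma$ from one K\"ahler component as above, with $\gamma=1$ on the balls and on the other components.

\begin{proposition}\label{prop:path}
Let $G_0$ be the monopole map of $X_0$ for any metric and connection, and let $g$ be any metric on $X$.
Then $G_0$ extends to a smooth path $G_t$, $0 \le t \le 5$, of Fredholm maps on $\cC$, equivariant for $\Gamma$ and $\sigma$, with the following properties.
\begin{enumerate}
\item[(a)] For each $\eta$ on $X$ there is an $\eta'$ such that any solution of $G_5 = (0,\eta')$ yields a solution of \eqref{eq:monopole} on $(X,g)$.
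\item[(b)] $G_t(\theta,a,0) = (0,P_ta)$, where $P_t$ is an injective Fredholm operator whose cokernel has dimension $b_+^\ell(X_0)$.
\item[(c)] Let $\eta_t$ be a smooth path in $L^2$ which is sufficiently small for $1 \le t \le 4$.
Then $\{(t,u) : G_t(u) = (0,\eta_t)\}$ has an invariant, relatively open subset $\cZ$ which is compact modulo $\Gamma$ and contains all the solutions with $t=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T$ be a large integer.
Constants $C$ will be independent of $T$.

\emph{The necks.}
Let $K \subset X_0$ be the complement of the open balls.
A punctured flat ball is conformal to a half-cylinder.
So there is a metric $g_T$, conformal to $g_0$ and independent of $T$ on $K$, in which each ball is a cylinder $[0,3T] \times S^3$ closed by a fixed rotationally symmetric cap of positive scalar curvature.
Trivialise $\ell$ on the balls, and use a fixed determinant connection which is flat there.
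Outside $K$ we then have $R = s/4 \ge \kappa>0$, with $\kappa$ independent of $T$.
The $L^4$ norm of $1$-forms and the $L^2$ norm of $2$-forms are conformally invariant, so, as in \cite[Chapter 7]{DK},
\begin{equation}\label{eq:conformal}
  \|a\|_4 \le C\|d^+a\| \qquad (a \in \cA).
\end{equation}

Identify the two cylinders of each pair, together with their orientations and spinor bundles, so that the coordinate $r \in [0,3T]$ is $0$ where the first meets $K$ and $3T$ where the second meets $K$.
Cut both in the middle and reglue them crosswise.
The result $X_1$ is the disjoint union of $X$ and $k$ copies of $S^4$.
Both $X_0$ and $X_1$ are made of $K$, caps and cylinders of unit length.
Summing the Sobolev inequalities of these pieces bounds $C_S$ independently of $T$.

\emph{The rotation} (Bauer \cite{Bauer}).
Choose a smooth $\varphi(r)$ equal to $0$ for $r \le T$ and to $\pi/2$ for $r \ge 2T$, with $|\varphi'| \le 2/T$.
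Let $w$ be a spinor or a form on $X_0$, with restrictions $w_1$, $w_2$ to a pair of cylinders.
Define $Vw$ on $X_1$ to be
\begin{align*}
  w_1\cos\varphi + w_2\sin\varphi &\quad\text{on the neck of } X,\\
  -w_1\sin\varphi + w_2\cos\varphi &\quad\text{on the neck of } S^4,
\end{align*}
to be $-w$ on the cap of the first cylinder, and to be $w$ on the other cap and on $K$.
Then $V$ is an isometry of $L^2$ and an isomorphism of $L^2_1$, and $\|Vw\|_4 \le 2\|w\|_4$.
Conjugation by $V$ changes $D \oplus d^+$ by an operator $B$ of order zero, which mixes the two cylinders and is proportional to $\varphi'$.
So $B \colon L^2_1 \to L^2$ is compact, and
\begin{equation}\label{eq:B}
  \|Bw\| \le C\|d\varphi\|_4\|w\|_4 \le CT^{-3/4}\|w\|_4 .
\end{equation}
By \eqref{eq:conformal}, for large $T$ and all $a \in \cA$ we have
\begin{equation}\label{eq:small}
  \|Ba\| \le \tfrac12\|d^+a\|, \qquad\text{and hence}\qquad \|a\|_4 \le C\|d^+Va\|.
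\end{equation}
Thus the operators $d^+ + tB$ on $\cA$, $0 \le t \le 1$, are bounded below, so their cokernels all have dimension $b_+^\ell(X_0)$.
In particular $V\cA$ is a slice on $X_1$, and we use it to define $F_\lambda$ there.

\emph{The path.}
Let $U$ be the union of $K$, the parts $r \le T$ of the first cylinders, and the parts $r \ge 2T$ of the second.
It lies in both $X_0$ and $X$, and $V$ is the identity on it.
Choose a cut-off function $\beta$ supported in $U$, with $\beta=1$ on $K$ and $|d\beta| \le 2/T$.
The quadratic terms of $F_\beta$ are supported in $U$, so
\[
  V^{-1}F^{X_1}_\beta V = F^{X_0}_\beta + B .
\]
Let $1_X$ be the function on $X_1$ equal to $1$ on $X$ and to $0$ on the spheres.
Define $G_t$ as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cll}
$t$ & $G_t$ & what moves \\ \hline
$[0,1]$ & $F^{X_0}_1$ & the metric and connection, to those above \\
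$[1,2]$ & $F^{X_0}_\lambda$ & $\lambda$, linearly from $1$ to $\beta$ \\
$[2,3]$ & $F^{X_0}_\beta + (t-2)B$ & the coefficient of $B$ \\
$[3,4]$ & $V^{-1}F^{X_1}_\lambda V$ & $\lambda$, linearly from $\beta$ to $1_X$ \\
$[4,5]$ & $V^{-1}F^{X_1}_{1_X} V$ & the metric on $X$, from $g_T$ to $g$
\end{tabular}
\end{center}
We identify the bundles $S^\pm$ and $\Lambda^+$ along a path of metrics in the usual way, and reparametrise each stage so that the whole path is smooth.
Equivariance is clear.
For (a), extend $\eta$ by zero to the spheres, take $\eta' = V^{-1}\eta$, and restrict $(\theta + Va, V\Phi)$ to $X$.
Property (b) follows from \eqref{eq:stokes} and \eqref{eq:small}, as noted above.

\emph{The bound.}
Suppose that $\|\eta_t\| \le 1$ for $1 \le t \le 4$, and let $G_t(u) = (0,\eta_t)$.
Write $E$ for $E(u)$ in the first three stages and for $E(Vu)$ in the last two.
In the first and last stages $d\lambda=0$.
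There Lemma \ref{lem:analysis}(ii), with $X_0$ or $X$ in place of $K$, bounds $E$ for each fixed $T$.

Now let $1 \le t \le 4$.
We have $\|d\lambda\|_4 \le CT^{-3/4}$, and $\|a\|_4^2 + \|\Phi\|_4^2 \le CE$ by \eqref{eq:conformal}, \eqref{eq:small} and Lemma \ref{lem:analysis}(i).
So Lemma \ref{lem:analysis}(ii) and \eqref{eq:B} give
\begin{equation}\label{eq:gap}
  E \le C + CT^{-3/4}\big(1 + \|a\|_4\big)E .
\end{equation}
For large $T$, it follows that
\[
  \|a\|_4 \le T^{1/2} \quad\Longrightarrow\quad E \le 2C \quad\Longrightarrow\quad \|a\|_4 < T^{1/2}.
\]
At $t=1$ and $t=4$ the last term of \eqref{eq:gap} is absent, so there every solution has $\|a\|_4 < T^{1/2}$.
Fix such a $T$.
Let $\cZ$ consist of all solutions except those with $1 \le t \le 4$ and $\|a\|_4 \ge T^{1/2}$.
We have shown that $\cZ$ is open and closed in the solution set, and that $E$ is bounded on it.

Finally, let $(t_n,u_n) \in \cZ$ with $t_n \to t$.
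Acting by $\Gamma$, we make $\theta_n$ bounded, so that $u_n$ is bounded by Lemma \ref{lem:analysis}(i).
Then $G_t(u_n) \to (0,\eta_t)$.
Since $B$ is compact, Lemma \ref{lem:analysis}(iii) gives a convergent subsequence.
This proves (c).
\end{proof}

\subsection{Counting solutions}

\begin{proposition}\label{prop:main}
Let $M$ be a compact connected K\"ahler surface with $b_+(M) \ge 2$ and with its canonical $\Spin^c$-structure.
Let $W$ be connected and as in Lemma \ref{lem:borsuk}.
Then the induced $\Spin^{c-}$-structure on $X = M \# W$ is a monopole structure.
\end{proposition}

\begin{proof}
Suppose that \eqref{eq:monopole} has no solution for some $g$ and $\eta$.
Apply Proposition \ref{prop:path} to $G_0 = F^M \times F^W$, and put $\eta_0 := (\eta_M,0)$ and $\eta_5 := \eta'$.
There are no solutions at $t=5$; in particular $\eta_5$ is not in the image of $P_5$.
Nor is $\eta_0$ in the image of $P_0$, since it is harmonic and non-zero.
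The cokernels of the $P_t$ form a vector bundle of rank $b_+(M) \ge 2$ over $[0,5]$.
So we can join $\eta_0$ to $\eta_5$ by a path with $\eta_t \notin \operatorname{im} P_t$, and we rescale this path to be small on $[1,4]$.
Then $\cZ$ lies in $[0,5] \times \cC^*$, where $\cC^* := \{\Phi \not\equiv 0\}$.

Prolong the path to $-1 \le t \le 0$ by $G_t := F^M \times (F^W - tp)$ and $\eta_t := \eta_0$, smoothing the parameter at $0$, and add all the new solutions to $\cZ$.
By Lemmas \ref{lem:kahler} and \ref{lem:borsuk}, they lie in $\cC^*$ and form a compact set modulo $\Gamma$.
At $t=-1$ they are regular, and modulo $\Gamma$ they form $S^1 \times \cN$, with $\sigma$ acting antipodally on $S^1$.

The group $\Gamma \times \langle\sigma\rangle$ acts freely and properly on $\cC^*$.
Applying the Sard--Smale theorem on the quotient, we get a compact surface with boundary $(S^1 \times \cN)/\sigma$.
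The double cover $\cC^*/\Gamma \to \cC^*/(\Gamma \times \langle\sigma\rangle)$ pulls back to this surface.
It is non-trivial over exactly one boundary circle, namely the one given by the fixed point in $\cN$.
But a class in $H^1(\,\cdot\,;\Z_2)$ of a compact surface evaluates to zero on the boundary.
This is a contradiction.
\end{proof}

The next proposition is needed only for Theorem \ref{thm:E2}.
The structure on the Enriques surface is Nakamura's \cite{N2,N3}, and the count is a mapping degree of the kind studied in \cite{Bar}.

\begin{proposition}\label{prop:enriques}
Let $M$ be an Enriques surface, $N$ as in Example \ref{ex:W}, and $m \ge 1$.
Then $X = mM \# N$ has a monopole structure with $b_+^\ell(X) = 2m$.
\end{proposition}

\begin{proof}
Give $M$ a Ricci-flat K\"ahler metric, which exists by Yau's theorem.
The deck transformation $\iota$ of the K3 cover $\widetilde M$ reverses the sign of the parallel holomorphic $2$-form.
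The real part of that form, normalised, is the K\"ahler form of another complex structure, for which $\iota$ is anti-holomorphic.
The involution $\Phi \mapsto \overline{\iota^*\Phi}$ of the corresponding bundle $\Lambda^{0,*}$ defines a $\Spin^{c-}$-structure on $M$ with $c=0$, $\ind D = 2$ and $b_+^\ell(M) = 3-1 = 2$.
Its monopole map $F^M$, with $\cH=0$, has index $0$.
The involution fixes $\Phi_0$ and reverses $i\Phi_0$.
So Lemma \ref{lem:kahler}, applied to $\widetilde M$, shows that $F^M = (0,-q(\Phi_0))$ has just the two solutions $a=0$, $\Phi = \pm\Phi_0$, and that the derivative is injective at both.
They are therefore regular.

Suppose that \eqref{eq:monopole} has no solution on $X$ for some $g$ and $\eta$.
Apply Proposition \ref{prop:path} to $G_0 = (F^M)^m \times F^N$, with any path from $(-q(\Phi_0),\dots,-q(\Phi_0),0)$ to $\eta'$ which is small on $[1,4]$.
Prolong it to $t=-1$ as before.
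The determinant line bundle of the derivatives is trivial over the contractible space $[-1,5] \times \cC$.
So the Sard--Smale theorem gives a compact oriented $1$-manifold with boundary $\{\pm\Phi_0\}^m \times \cN$.

Changing the sign of the spinors on one copy of $M$ is a symmetry of $G_{-1}$.
It acts on the determinant line at the origin by $(-1)^{\ind D} = (-1)^2 = 1$, and so it preserves the signs of the boundary points.
As $\cN$ has an odd number of points, the signed count of the boundary is $2^m$ times an odd number.
This is impossible, since the count must be zero.
\end{proof}

\section{Computations of the Yamabe invariant}\label{sec:yamabe}

The passage from monopoles to Yamabe invariants follows \cite{IL,IMN}.
For a closed connected $4$-manifold $X$, put $\infs(X) := \inf_g \int_X s_g^2\,d\mu_g$.
We use three known facts.
\begin{enumerate}
\item[(A)] $\infs(X) = \min\{\yinv(X),0\}^2$; see \cite{L99,IL}.
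\item[(B)] $\infs(X \# X') \le \infs(X) + \infs(X')$; see \cite{Kob} and \cite[Proposition 13]{IL}.
\item[(C)] A minimal K\"ahler surface $M$ of non-negative Kodaira dimension satisfies $\infs(M) \le 32\pi^2c_1^2(M)$; see \cite{L96,L99}.
\end{enumerate}
Fact (C) covers Enriques surfaces, and also minimal K\"ahler surfaces with $b_+ \ge 2$, since these have $p_g>0$.
By (A), $\infs(N)=0$ and $\infs(S^2 \times \Sigma)=0$.
Shrinking the circle in a product metric shows that $\infs(S^1 \times Y)=0$ for every $Y$.
Hence $\infs(Z)=0$ by (B).

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X := M \# N \# Z$.
By (B) and (C), $\infs(X) \le 32\pi^2c_1^2(M)$.
By Example \ref{ex:W} and Proposition \ref{prop:main}, $X$ has monopole structures with $c = c_1(M)+e$ and with $c = c_1(M)-e$, for the same $\ell$, and $b_+^\ell(X) = b_+(M)>0$.
Proposition \ref{prop:lebrun} gives $\yinv(X) \le 0$.
Averaging its estimate over the two structures, we find that every metric satisfies
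\[
  \|s\|^2 \ge 32\pi^2\big( (c_1(M)^+)^2 + (e^+)^2 \big) \ge 32\pi^2c_1^2(M).
\]
Therefore $\infs(X) = 32\pi^2c_1^2(M)$, and (A) gives $\yinv(X) = -4\pi\sqrt{2c_1^2(M)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E1}]
By (A)--(C), $\yinv(M \# N \# Z) \ge 0$.
This manifold is doubly covered by $\widetilde M \# 2N \# 2Z$, where $\widetilde M$ is a K3 surface.
By Theorem \ref{thm:main} the cover has no metric of positive scalar curvature, so neither has $M \# N \# Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E2}]
Let $X := mM \# N$.
We have $\yinv(X) \ge 0$ by (A)--(C), and $\yinv(X) \le 0$ by Propositions \ref{prop:enriques} and \ref{prop:lebrun}.
On a closed manifold with no metric of positive scalar curvature, any metric with $s \ge 0$ is Ricci-flat, and a Ricci-flat $4$-manifold has $2\chi+3\tau \ge 0$; see \cite{Besse}.
Here, however, $2\chi(X)+3\tau(X) = 4 - 4m - 4b_1(N) - b_2(N) < 0$.
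\end{proof}

\end{document}
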